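# The Rees–Lyubich theorem for non-autonomous exponential maps: the exact parameter range and a dimension gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Yao proved that for every sequence $\lambda_n\in[A,B]$, $1/e<A<B<\infty$, almost every orbit under the maps $\lambda_ne^z$ accumulates only on the postsingular set and at infinity. We show that, for a closed set $\Lambda\subset[1/e,\infty)$, this holds for all sequences in $\Lambda$ if and only if $1/e$ is not an accumulation point of $\Lambda$. When it holds, the exceptional set has Hausdorff dimension uniformly less than 2. When it fails, almost every orbit of a generic sequence is dense. We also give quantitative results for sequences with terms on both sides of $1/e$, and show that the Julia set for $\lambda_n=1/e+n^{-p}$ is the whole plane if and only if $p\le1$.

## 1. Introduction

Let $\lambda=(\lambda_n)_{n\ge1}$ be a sequence of positive numbers. Put
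$$f_n(z)=\lambda_ne^z,\qquad F_{k,n}=f_n\circ\dots\circ f_{k+1},\qquad F_n=F_{0,n},\qquad z_n=F_n(z),$$
with $F_{n,n}=\mathrm{id}$. The Julia set $J_\lambda$ is the set where $(F_n)$ is not normal. The map $F_n$ is a covering over the complement of
$$P_n=\{F_{k,n}(0):1\le k\le n\}\subset[0,\infty).$$
Define
$$\Delta_n(z)=\min\{\operatorname{dist}(z_n,P_n),\,1/|z_n|\},\qquad E_\lambda=\{z:\Delta_n(z)\not\to0\}.$$
If $z\notin E_\lambda$, its orbit accumulates only on $\overline{\bigcup_nP_n}\cup\{\infty\}\subset[0,\infty]$.

### Previous results

Misiurewicz [M] proved that the Julia set of $e^z$ is $\mathbb C$. Rees [R] and Lyubich [Ly] proved that almost every orbit of $e^z$ accumulates only on the orbit of $0$ and at $\infty$. For constant $\lambda>1/e$, Urbański and Zdunik [UZ1] showed that the radial Julia set has dimension less than 2.

In [UZ2] they treated ergodic random sequences in $[A,B]$, $A>1/e$. For *almost every* sequence they proved the Rees–Lyubich theorem, in a form using the time-dependent sets $P_n$. They also proved that a radial Julia set, defined by frequent returns, has dimension less than 2.

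The best previous results for individual sequences are the following.

* Huang and Yao [HY, Theorem 1.2] proved that for *every* sequence in $[A,B]$, $1/e<A<B<\infty$, almost every orbit accumulates only on the closure of the singular orbits and at $\infty$. They remark that their method extends to sequences $\lambda_n\ge1/e$ whose singular orbits escape uniformly.
* They also proved [HY, Theorem 1.1] that $J_\lambda=\mathbb C$ for bounded sequences with $\lambda_n\ge1/e$ and $\limsup\lambda_n>1/e$. This extends [UZ2] and a theorem of Lech [Le] on sequences in $\{1/e\}\cup[A,B]$.
* For $\lambda_n=1/e+n^{-p}$, Lech [Le] proved that $J_\lambda=\mathbb C$ if $p<1/2$ and that $J_\lambda\ne\mathbb C$ if $p>2$. He left the intermediate range open.

Huang and Yao ask whether the Rees–Lyubich theorem holds in Lech's class $\{1/e\}\cup[A,B]$, or under the hypothesis of their Theorem 1.1.

### New results

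**Theorem A.** *Let $\Lambda$ be a nonempty closed subset of $(0,\infty)$, not necessarily bounded.*

1. *If $\Lambda\subset\{1/e\}\cup[A,\infty)$ with $A>1/e$, then for every $\lambda\in\Lambda^{\mathbb N}$,*
$$\dim_HE_\lambda\le2-c_0\min\{1,\log(eA)\},$$
*where $c_0>0$ is an absolute constant.*
2. *If $\Lambda$ accumulates at $1/e$ from the right, then for a residual set of $\lambda\in\Lambda^{\mathbb N}$, the orbit of almost every $z$ is dense in $\mathbb C$.*
3. *If $\Lambda\subset(0,1/e]$, then $E_\lambda$ has zero area for every $\lambda\in\Lambda^{\mathbb N}$.*

Part 1 strengthens [HY, Theorem 1.2]. It replaces zero area by a uniform dimension gap, removes the upper bound $B$, and allows arbitrary runs of the parameter $1/e$.

Part 2 shows that no other closed subset of $[1/e,\infty)$ is admissible. With the elementary part 3, we also see that the Rees–Lyubich theorem holds for all sequences in an interval $[A,B]\subset(0,\infty)$ exactly when $A>1/e$ or $B\le1/e$.

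A generic sequence in $[1/e,B]$ has $\limsup\lambda_n=B$. So the answer to the question of Huang and Yao is yes for Lech's class and no for the class of their Theorem 1.1.

The next theorem allows terms on both sides of $1/e$. Suppose that $\lambda_n\ge a$ for all $n$, where $0<a\le1$. Call a finite interval $I$ of positive integers a *block* if $\prod_{j\in I}(e\lambda_j)\ge200/a$. Let $N_n$ be the largest number of disjoint blocks in $\{1,\dots,n\}$.

**Theorem B.** *Suppose that $\lambda_n\ge a$ for all $n$.*

1. *If $\lambda$ is bounded and $N_n\to\infty$, then $J_\lambda=\mathbb C$.*
2. *If $\sum_ne^{-N_n/720}<\infty$, then almost every $z$ satisfies $\Delta_n(z)<e^{-N_n/3600}$ for all large $n$.*
3. *If $\nu=\liminf N_n/n>0$, the same conclusion holds outside a set of Hausdorff dimension at most $2-\nu/2300$.*

When all $\lambda_n\ge1/e$, take $a=1/e$ and put $S_n=\sum_{j\le n}\min\{1,\log(e\lambda_j)\}$. Since $\log(200e)<7$, choosing blocks greedily gives
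$$N_n\ge S_n/8-1.\tag{1}$$
Theorem B therefore has the following consequences.

* For bounded $\lambda_n\ge1/e$, the condition $\sum(\lambda_n-1/e)=\infty$ implies $J_\lambda=\mathbb C$. This improves [HY, Theorem 1.1].
* For $\lambda_n\ge1/e$, the Rees–Lyubich theorem holds whenever $S_n/\log n\to\infty$. An example is $\lambda_n=1/e+n^{-p}$ with $p<1$. Uniform escape, as in [HY], forces linear growth of $S_n$, so part 3 applies in that case.
* Part 3 applies almost surely to any i.i.d. sequence in $[a,\infty)$ with $\mathbb P(\lambda_1>1/e)>0$, by the law of large numbers.

Finally, we settle Lech's problem.

**Theorem C.** *For $\lambda_n=1/e+n^{-p}$, $p>0$, we have $J_\lambda=\mathbb C$ if and only if $p\le1$.*

The numerical constants are not optimized. Theorem A(2) shows that $N_n\to\infty$ does not suffice in Theorem B(2). We do not determine the slowest growth that does.

### Method

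We do not use the nested-squares construction of [R, Ly, HY]. Our starting point is that every map $\lambda e^z$, $\lambda>0$, pushes the measure $dx\,dy/y^2$ forward to $\cos^2(\frac12\arg z)$ times itself. Lemma 1 is a weighted version of this identity, for exponents below 2.

Formula (2) below goes back to [M] and is also used in [UZ2, HY]. The idea of translating an orbit onto the parabolic point, used in Lemma 7, comes from an example in [Le]. The density arguments in Lemma 6 are standard; compare [R, Ly].

Throughout, $f(z)=e^{z-1}$, $\mathbb H$ is the upper half-plane, and $D(w,\rho)$ is a Euclidean disc. We write $\mathcal H^t_\infty$ for Hausdorff content. Recall that $\sum_n\mathcal H^t_\infty(X_n)<\infty$ implies $\mathcal H^t(\limsup X_n)=0$.

## 2. Basic estimates

Write $z_n=x_n+iy_n=r_ne^{i\theta_n}$ with $|\theta_n|\le\pi$. Then $\theta_{n+1}\equiv y_n\pmod{2\pi}$ and $y_{n+1}=r_{n+1}\sin y_n$. If $z_n\notin\mathbb R$, it follows that
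$$|F_n'(z)|=\prod_{j=1}^nr_j=\frac{|y_n|}{|y_0|}\prod_{j=0}^{n-1}\Big|\frac{y_j}{\sin y_j}\Big|.\tag{2}$$
For such $z$ define
$$\ell(y)=\log\frac{1+y^2}{\cos^2(y/2)},\qquad T_n(z)=\sum_{j=0}^{n-1}\ell(y_j),\qquad\Theta_n(z)=\sum_{j=1}^n|\theta_j|.$$
Since $\cos^2(\theta/2)\le e^{-\theta^2/4}$ for $|\theta|\le\pi$, we have
$$\sum_{j=1}^n\theta_j^2\le4T_n.\tag{3}$$

From now on,
$$\gamma=\tfrac1{40},\qquad\beta=\gamma/9=\tfrac1{360},\qquad t=2-\tau\ \text{ with }\ 0\le\tau\le\tfrac14.$$

**Lemma 1.** *For $0<|\theta|<\pi$,*
$$\sum_{y\in\theta+2\pi\mathbb Z}\Big|\frac{\sin y}y\Big|^te^{\gamma\ell(y)-\tau|\theta|}\le1.$$

*Proof.* All sums are over $y\in\theta+2\pi\mathbb Z$. The numbers $q(y)=4\sin^2(\theta/2)/y^2$ sum to 1, by the partial fraction expansion of $1/\sin^2$. Also $q(y)\le\theta^2/y^2$, and
$$\sum_{y\ne\theta}|y|^{-3/2}\le\sum_{k\ge1}(k\pi)^{-3/2}<\tfrac12.$$
Using $(1+y^2)^{1/4}\le1+\min\{y^2/4,|y|^{1/2}\}$, we obtain
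$$\sum q(y)(1+y^2)^{1/4}\le1+\theta^2/4+\theta^2/2\le e^{\theta^2}.$$
Now $(\sin y/y)^2=q(y)\cos^2(\theta/2)$, so Jensen's inequality gives
$$\sum\Big(\frac{\sin y}y\Big)^2e^{\ell(y)/20}=\big(\cos^2\tfrac\theta2\big)^{19/20}\sum q(y)(1+y^2)^{1/20}\le e^{-19\theta^2/80+\theta^2/5}\le1.$$
Moreover $\sum|\sin y/y|^{3/2}\le1+|\theta|/2$. Apply Hölder's inequality to these two sums, with weights $1-2\tau$ and $2\tau$:
$$\sum\Big|\frac{\sin y}y\Big|^{2-\tau}e^{(1-2\tau)\ell(y)/20}\le(1+|\theta|/2)^{2\tau}\le e^{\tau|\theta|}.$$
Finally, $(1-2\tau)/20\ge\gamma$ and $\ell\ge0$. ∎

For $z_n\notin\mathbb R$, set
$$\mu_n(z)=\Big(\frac{|y_n|}{|y_0|\,|F_n'(z)|}\Big)^te^{\gamma T_n-\tau\Theta_n}=\prod_{j=0}^{n-1}\Big|\frac{\sin y_j}{y_j}\Big|^te^{\gamma\ell(y_j)-\tau|\theta_{j+1}|}.$$
Applying Lemma 1 successively to the choices of $z_0,z_1,\dots,z_{n-1}$ gives $\sum_{F_n(z)=w}\mu_n(z)\le1$ for $w\notin\mathbb R$. Hence the series
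$$Z_n(w)=\sum_{F_n(z)=w}(1+|z|)^{-t}|F_n'(z)|^{-t}$$
satisfies
$$Z_n(w)\le|\operatorname{Im}w|^{-t}\sup_{F_n(z)=w}e^{-\gamma T_n(z)+\tau\Theta_n(z)}\qquad(w\notin\mathbb R).\tag{4}$$

**Lemma 2.** *If all $\lambda_j\ge a$ and $z_n\notin\mathbb R$, then $N_n\le9T_n(z)+\log^+|z_n|+2$.*

*Proof.* Put $R=27/a$. Then $ae^{r/2}\ge ar^2/8\ge er$ for $r\ge R$. Call $j\ge1$ *good* if $|\theta_j|\le\pi/3$, and *bad* otherwise. We have $r_{j+1}=\lambda_{j+1}e^{r_j\cos\theta_j}$ and $e^x\ge ex$. For good $j$ we also have $\cos\theta_j\ge\max\{1/2,e^{-\theta_j^2}\}$, and so
$$r_{j+1}\ge\lambda_{j+1},\qquad r_{j+1}\ge e\lambda_{j+1}e^{-\theta_j^2}r_j,\qquad r_j\ge R\ \Rightarrow\ r_{j+1}\ge er_j.\tag{5}$$

Let $\{k+1,\dots,m\}$ be a block with $k\ge1$. If $\sum_{j=k}^{m-1}\theta_j^2\le1$, then $k,\dots,m-1$ are good, and (5) gives
$$r_m\ge e^{-2}\prod_{j=k+1}^m(e\lambda_j)\ge R.\tag{6}$$
By (3), at most $4T_n$ disjoint blocks in $\{2,\dots,n\}$ violate this condition on the angles. Therefore
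$$N_n\le1+4T_n+\#\{1\le j\le n:r_j\ge R\}.$$

To each $j$ in the last set, assign the first $m\ge j$ that is bad or equals $n$. By (5), $r_m\ge e^{m-j}$. So each $m$ is assigned at most $1+\log^+r_m$ times.

If $m<n$ is bad, then $|\sin\theta_m|\ge\cos(\theta_m/2)=|\cos(y_{m-1}/2)|$. Since $r_m=|y_m|/|\sin\theta_m|$, this gives
$$\log^+r_m\le\tfrac12\ell(y_m)+\tfrac12\ell(y_{m-1}).$$
There are at most $4T_n$ bad indices, by (3). Hence $\#\{j:r_j\ge R\}\le5T_n+1+\log^+r_n$, and the lemma follows. ∎

**Lemma 3.** *Let $n\ge1$, $w\notin P_n$ and $d=\operatorname{dist}(w,P_n)$.*

1. *If $Z_n(\zeta)\le M(1+|\zeta|)^\beta|\operatorname{Im}\zeta|^{-t}$ for all $\zeta\notin\mathbb R$, then $Z_n(w)\le CM(1+|w|)^\beta d^{-t}$, with $C$ absolute.*
2. *If $\rho\le d/2$, then $\mathcal H^t_\infty\big(D(0,L)\cap F_n^{-1}(D(w,\rho))\big)\le C_L\,\rho^tZ_n(w)$.*

*Proof.* Every inverse branch $\varphi$ of $F_n$ is univalent on $D(w,d)$. The map $f_1$ is injective on its image, so that image contains no disc of radius greater than $\pi$. Koebe's theorems give $d|\varphi'(w)|\le4\pi$ and, for $|\zeta-w|\le d/2$,
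$$|\varphi(\zeta)-\varphi(w)|\le8\pi,\qquad|\varphi'(\zeta)|\asymp|\varphi'(w)|.$$
Thus $Z_n(w)\asymp Z_n(\zeta)$ for these $\zeta$, with absolute constants.

For part 1, take $\zeta=w\pm id/2$, with the sign chosen so that $|\operatorname{Im}\zeta|\ge d/2$. Here $|\zeta|\le2|w|$ because $0\in P_n$. For part 2, cover by the sets $\varphi(D(w,\rho))$ that meet $D(0,L)$. They satisfy $|\varphi(w)|\le L+8\pi$ and have diameter at most $C\rho|\varphi'(w)|$. ∎

## 3. Proof of Theorem B

**Part 1.** We first recall why escaping points lie in $J_\lambda$; compare [UZ2, HY]. Suppose that $z_n\to\infty$ and $z\notin J_\lambda$. Then $F_n\to\infty$ uniformly on a disc $U$ about $z$. Since $\lambda$ is bounded, $\operatorname{Re}F_n=\log|F_{n+1}/\lambda_{n+1}|>0$ on $U$ for all large $n$. Hence $\cos\operatorname{Im}F_n>0$ on $U$ for all large $n$, so $F_n(U)$ lies in a strip of height $\pi$. This bounds $|F_n'(z)|$, contradicting $|F_n'(z)|=\prod_{j\le n}r_j\to\infty$.

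If some $z_k$ is real, then $\theta_j=0$ for all $j>k$. There are blocks arbitrarily far out, so (6) and (5), which also hold for real orbits, show that $z$ escapes.

Now suppose that a disc $U$ with centre $z$ lies in the Fatou set. By the above, each $F_n(U)$ avoids $\mathbb R$. The Schwarz–Pick lemma then bounds $|F_n'(z)|/|y_n|$. By (2), the product $\prod|y_j/\sin y_j|$ converges. Thus $\sum y_j^2<\infty$ and $T_n(z)$ is bounded. Lemma 2 gives $z_n\to\infty$, so $z\in J_\lambda$, a contradiction.

**Parts 2 and 3.** By (4), Lemma 2 and the bound $\Theta_n\le\pi n$, the hypothesis of Lemma 3(1) holds with
$$M=Ce^{-\beta N_n+\pi\tau n}.$$
Let $\delta=e^{-N_n/3600}$. The set $\{w:|w|\le1/\delta,\ \operatorname{dist}(w,P_n)\ge\delta\}$ can be covered by $C\delta^{-4}$ discs of radius $\delta/2$ centred in it. Lemma 3 gives
$$\mathcal H^t_\infty\{z\in D(0,L):\Delta_n(z)\ge\delta\}\le C_L\delta^{-5}M\le C_L'\,e^{-N_n/720+\pi\tau n}.$$
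This is summable in $n$ with $\tau=0$ in part 2, and with $\tau=\nu/2300$ in part 3, since $720\pi<2300$. As $L$ is arbitrary, both parts follow. ∎

## 4. Proof of Theorem A(1)

Let $\lambda_n\in\{1/e\}\cup[A,\infty)$ and put $\varepsilon=\min\{1,\log(eA)\}$. Call $s$ a *kick* if $\lambda_s\ge A$, and let $k_n$ be the number of kicks up to time $n$. Changing $\lambda_1$ leaves every $P_n$ unchanged and only translates $E_\lambda$. So we may assume that 1 is a kick.

The kicks may be arbitrarily sparse, so Theorem B need not apply. We first obtain exponential decay in $k_n$, and then sum over the runs of the parabolic map $f$ between kicks. We will use that $f$ maps $\{\operatorname{Re}z\le1\}$ into the closed unit disc $\overline{\mathbb D}$.

### 4.1. Decay in the number of kicks

**Lemma 4.** *If $\zeta_0,\dots,\zeta_m$ is an orbit segment of $f$ with $0<|\operatorname{Im}\zeta_j|\le1$ for all $j$, then $\sum_j|\operatorname{Im}\zeta_j|$ is bounded by an absolute constant.*

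*Proof.* The imaginary parts all have the same sign, say positive. Write $u_j=\zeta_j-1=\alpha_j+i\eta_j$. Then
$$u_{j+1}=u_jI_j,\qquad I_j=\int_0^1e^{\sigma u_j}\,d\sigma.$$
We have $\operatorname{Arg}u_j\in(0,\pi)$ and $\operatorname{Arg}I_j\in(0,1]$. Hence $\operatorname{Arg}u_{j+1}=\operatorname{Arg}u_j+\operatorname{Arg}I_j$, and $\sum_{j<m}\operatorname{Arg}I_j\le\pi$. Moreover,
$$\operatorname{Arg}I_j\ge\frac{\operatorname{Im}I_j}{|I_j|}\ge\frac{\eta_j}2\cdot\frac{\int_0^1\sigma e^{\sigma\alpha_j}d\sigma}{\int_0^1e^{\sigma\alpha_j}d\sigma}.$$
The last quotient increases with $\alpha_j$. So $\operatorname{Arg}I_j\ge c\,\eta_j$ whenever $\alpha_j\ge-2$, with $c>0$ absolute. At most one index has $\alpha_j<-2$, because all later points lie in $\overline{\mathbb D}$. ∎

Suppose $z_n\notin\mathbb R$. At most $T_n/\log2$ indices $j<n$ have $|y_j|>1$. Delete them from $\{0,\dots,n-1\}$ and cut just before each kick. What remains consists of at most $1+k_n+T_n/\log2$ segments to which Lemma 4 applies. Since $|\theta_{j+1}|\le\min\{|y_j|,\pi\}$, there is an absolute constant $C_0\ge1$ such that
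$$\Theta_n\le C_0(1+k_n+T_n).$$

For the rest of this section fix
$$\kappa=\varepsilon/11520,\qquad\tau=\kappa/C_0.$$
Since $\kappa\le\gamma/2$,
$$-\gamma T_n+\tau\Theta_n\le-\gamma T_n/2+\kappa(1+k_n).\tag{7}$$
This also holds for the constant sequence $1/e$, with $k_n=0$.

By (1) and Lemma 2, $\varepsilon k_n\le72T_n+8\log^+|z_n|+24$. Hence $\gamma T_n/2\ge2\kappa k_n-\beta\log^+|z_n|-1$. Combining this with (7), (4) and Lemma 3(1) gives
$$Z_n(\zeta)\le Ce^{-\kappa k_n}(1+|\zeta|)^\beta\operatorname{dist}(\zeta,P_n)^{-t}\qquad(\zeta\notin P_n).\tag{8}$$

### 4.2. Summing over a parabolic run

Let $g(\zeta)=1+\operatorname{Log}\zeta$ be the principal inverse branch of $f$. For a kick $s$ and $\zeta\notin\mathbb R$, put
$$b_s(\zeta)=\Big(\frac{|\operatorname{Im}\zeta|}{\operatorname{dist}(\zeta,P_s)}\Big)^t\le1.$$

**Lemma 5.** *For every $\delta>0$ there is $C=C(\delta,A)$ such that, for every kick $s$ and every $\zeta$ with $|\operatorname{Im}\zeta|\ge\delta$,*
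$$\sum_{j\ge0}b_s(g^j(\zeta))\le C\log(e+|\zeta|).$$

*Proof.* If $|\zeta|>100$, then $|g(\zeta)|\le|\zeta|/2$ and $\operatorname{Re}g(\zeta)>2$. After discarding $O(\log(e+|\zeta|))$ terms, we may therefore assume that $\zeta$ lies in
$$K=\{|\zeta|\le100:\ |\operatorname{Im}\zeta|\ge\delta\text{ or }\operatorname{Re}\zeta\ge2\}.$$
This is a compact subset of the $g$-invariant domain $\mathbb C\setminus(-\infty,1]$. Since $g^j\to1$ on $(1,\infty)$, the theorems of Montel and Vitali show that $\xi_j=g^j(\zeta)\to1$ uniformly on $K$. All estimates below are uniform on $K$.

The numbers $v_j=2/(\xi_j-1)$ satisfy $v_{j+1}=v_j+1+O(1/v_j)$. Hence $v_j=j+O(\log j)$ and $\xi_j=1+2/j+O(j^{-2}\log j)$. For large $j$ we have $|\operatorname{Im}\xi_{j+1}|=|\operatorname{Arg}\xi_j|\le|\operatorname{Im}\xi_j|/\operatorname{Re}\xi_j$. So there is $j_0\ge1$ such that, for $i,j\ge j_0$,
$$|\xi_j-1|\le\frac\varepsilon4,\qquad|\operatorname{Im}\xi_j|\le\frac C{j^2},\qquad|\xi_i-\xi_j|=\frac{2|v_i-v_j|}{|v_iv_j|}\ge\frac{|i-j|}{4ij}.$$

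Fix $p\in\mathbb R$ and $J\ge j_0$, and choose $i\in[j_0,J]$ minimizing $|\xi_i-p|$. For the other $j\in[j_0,J]$ we have $|\xi_j-p|\ge|\xi_i-\xi_j|/2$. Therefore
$$\frac{|\operatorname{Im}\xi_j|}{|\xi_j-p|}\le\frac{Ci}{j|i-j|}\le C\Big(\frac1j+\frac1{|i-j|}\Big).$$
For $j=i$ the left side is at most 1. Since $t\ge7/4$, letting $J\to\infty$ gives
$$\sup_{p\in\mathbb R}\ \sum_{j\ge j_0}\Big(\frac{|\operatorname{Im}\xi_j|}{|\xi_j-p|}\Big)^t\le C.\tag{9}$$

Because $s$ is a kick, $F_{k,s}(0)\ge e^\varepsilon f^{s-k}(0)$ for $k<s$. Also $f^m(0)\uparrow1$. So the number of points of $P_s$ in $[0,1+\varepsilon/2]$ is bounded in terms of $A$. Apply (9) to each of them. The rest of $P_s$ is at distance at least $\varepsilon/4$ from $\xi_j$ for $j\ge j_0$, and contributes at most $\sum_{j\ge j_0}(4|\operatorname{Im}\xi_j|/\varepsilon)^t\le C$. ∎

**Claim.** *For each $w\notin\mathbb R$, we have $\sum_{n\ge1}Z_n(w)<\infty$.*

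*Proof.* Constants may now depend on $w$ and $A$. In this proof $\mu_m$ and $T_m$ refer to the constant sequence $1/e$.

Let $s$ be a kick and $s'\le\infty$ the next one. For $0\le m<s'-s$, the chain rule, (7) and (8) give
$$Z_{s+m}(w)=\sum_{f^m(\zeta)=w}\frac{Z_s(\zeta)}{|(f^m)'(\zeta)|^t}\le Ce^{-\kappa k_s}\sum_{f^m(\zeta)=w}\mu_m(\zeta)H_m(\zeta),\tag{10}$$
where
$$H_m(\zeta)=e^{-\gamma T_m(\zeta)/2}(1+|\zeta|)^\beta\,b_s(\zeta).$$

Consider the tree of iterated $f$-preimages of $w$, with weight $\mu_m$ on level $m$. The root has weight 1. By Lemma 1, the total weight of the children of a vertex is at most the weight of that vertex. So $\mu_m(\zeta)$ is the probability that a random backward orbit, which is allowed to stop, passes through $\zeta$ at step $m$. Taking expectations,
$$\sum_{m\ge0}\sum_{f^m(\zeta)=w}\mu_m(\zeta)H_m(\zeta)\le\sup\sum_{m\ge0}H_m(\zeta_m),\tag{11}$$
where the supremum is over backward orbits $\zeta_0=w$, $f(\zeta_m)=\zeta_{m-1}$.

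Fix such an orbit and write $T(m)=T_m(\zeta_m)=\sum_{j=1}^m\ell(\operatorname{Im}\zeta_j)$. This is nondecreasing in $m$. The map $f$ sends $\overline{\mathbb D}$ into itself and does not increase $|\operatorname{Im}z|$ there. Hence $|\zeta_m|\ge\min\{1,|\operatorname{Im}w|\}$ for all $m$. For $m\ge1$ it follows that
$$|\operatorname{Re}\zeta_m|=\big|1+\log|\zeta_{m-1}|\big|\le C+|\zeta_{m-1}|/2,\qquad|\operatorname{Im}\zeta_m|\le e^{T(m)/2}.$$
By induction, $1+|\zeta_m|\le Ce^{T(m)/2}$. Consequently $H_m(\zeta_m)\le Ce^{-\gamma T(m)/4}b_s(\zeta_m)$.

Let $m_0=0$, and let $m_1<m_2<\cdots$ be the positive indices with $|\operatorname{Im}\zeta_m|>\pi$; there may be only finitely many. Then $T(m_i)\ge2i$. At every other index, $\zeta_m=g(\zeta_{m-1})$. Applying Lemma 5 at each $\zeta_{m_i}$ gives
$$\sum_mH_m(\zeta_m)\le C\sum_ie^{-\gamma T(m_i)/4}\big(1+T(m_i)\big)\le C\sum_ie^{-\gamma i/4}\le C.$$

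By (10) and (11), $\sum_{s\le n<s'}Z_n(w)\le Ce^{-\kappa k_s}$, with $C$ independent of $s$. Summing over the kicks proves the claim. ∎

To finish, let $z\in E_\lambda$, so that $\Delta_n(z)\ge\delta>0$ infinitely often. Cover $\overline{D(0,1/\delta)}$ by finitely many discs $D(w,\rho)$ with rational $\rho<\delta/3$ and $w\in(\mathbb Q+i\mathbb Q)\setminus\mathbb R$. For one of them, infinitely many $n$ satisfy
$$z_n\in D(w,\rho)\quad\text{and}\quad\operatorname{dist}(w,P_n)\ge2\rho.$$
For each pair $(w,\rho)$, the set of such $z$ is $\mathcal H^t$-null, by Lemma 3(2) and the claim. There are countably many pairs, so
$$\dim_HE_\lambda\le t=2-\frac{\varepsilon}{11520\,C_0}.\qquad∎$$

## 5. Proof of Theorem A(2) and A(3)

### 5.1. Density arguments

**Lemma 6.** *Let $\lambda$ be any positive sequence.*

1. *For almost every $z$, there is $n$ with $x_n<1$.*
2. *Let $Q\subset\mathbb C\setminus\mathbb R$ be compact. Almost every $z$ whose orbit visits $Q$ infinitely often has a dense orbit.*

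*Proof.* We discard the null set of points whose orbits meet $\mathbb R$. By (2),
$$y_n\not\to0\quad\Longrightarrow\quad|y_n|/|F_n'(z)|\to0.\tag{12}$$
The inverse branch $\varphi_n$ of $F_n$ with $\varphi_n(z_n)=z$ is univalent on $\Omega=\mathbb C\setminus[0,\infty)$.

For part 1, let $X$ be the set of points with $x_n\ge1$ for all $n$. For $z\in X$ we have $|y_{n+1}|=x_{n+1}|\tan y_n|\ge|\tan y_n|$. Hence $|y_n|\ge1$ infinitely often.

At such a time, say with $y_n>0$, consider the square $W_n=[x_n,x_n+7y_n]\times[y_n,8y_n]$. At least a quarter of its area satisfies $\cos y<0$, and so is mapped by $f_{n+1}$ into the left half-plane. Up to a similarity preserving $\mathbb H$, the square is independent of $n$. Thus $\varphi_n$ has uniformly bounded distortion on $W_n$. By (12), the sets $\varphi_n(W_n)$ shrink to $z$. So $z$ is not a density point of $X$, and $X$ is null.

For part 2, fix a closed disc $V\subset\Omega$, and let $z$ visit $Q$ infinitely often. Apply Koebe's theorem on the compact set $Q\cup V\subset\Omega$. At each visit, $\varphi_n(V)$ contains a disc of radius $c/|F_n'(z)|$ within distance $C/|F_n'(z)|$ of $z$. These scales tend to zero by (12). So $z$ is not a density point of the set of points whose orbits avoid $V$. Now apply the Lebesgue density theorem for each of the countably many $V$ with rational centre and radius. ∎

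*Proof of Theorem A(3).* Let all $\lambda_n\le1/e$. By Lemma 6(1), almost every $z$ has $z_k\in\overline{\mathbb D}$ for some $k\ge1$. Each $f_n$ maps $\overline{\mathbb D}$ into itself, and for $\zeta,\zeta'\in\overline{\mathbb D}$,
$$|f_n(\zeta)-f_n(\zeta')|\le|\zeta-\zeta'|\int_0^1e^{\operatorname{Re}(\sigma\zeta+(1-\sigma)\zeta')-1}\,d\sigma.$$
The integral is continuous in $(\zeta,\zeta')$, and is less than 1 unless $\zeta=\zeta'=1$. By compactness, $|z_n-F_{k,n}(0)|\to0$. ∎

In particular, we recover the known fact that $f^n(z)\to1$ for almost every $z$.

### 5.2. Two perturbations of the parabolic map

The first perturbation moves a typical orbit into a tiny disc tangent to $\mathbb R$ at 1. The second forces it from there into a fixed compact set disjoint from $\mathbb R$.

**Lemma 7.** *Suppose that $f^n(z)\to1$ and that no $f^n(z)$ is real. For $\varepsilon>0$ put $N=\lfloor2/\varepsilon\rfloor$ and $u=e^\varepsilon f^{N+1}(z)-1$. Then, as $\varepsilon\to0$,*
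$$u\to0\qquad\text{and}\qquad|\operatorname{Im}u|/|u|^2\to\infty.$$

*Proof.* Write $z_n=f^n(z)$. The numbers $v_n=2/(1-z_n)$ satisfy $v_{n+1}=v_n+1+O(1/v_n)$. Hence $z_n=1-2/n+O(n^{-2}\log n)$. For large $n$ it follows that
$$\frac{y_{n+1}}{y_n}=e^{x_n-1}\,\frac{\sin y_n}{y_n}=\exp\big(-2/n+O(n^{-2}\log n)\big).$$
So $|y_n|\asymp n^{-2}$, and $|\operatorname{Im}u|\asymp N^{-2}$. Since $\varepsilon=2/N+O(N^{-2})$, we also have $u=e^{z_N-1+\varepsilon}-1=O(N^{-2}\log N)$. ∎

In the coordinate $u=z-1$, the map $e^\varepsilon f$ becomes $G(u)=e^{u+\varepsilon}-1$.

**Lemma 8.** *There is an absolute constant $\rho>0$ with the following property. If $0<\varepsilon\le\rho^2$, then for all but at most two points of*
$$K_\varepsilon=\{u:|u|\le\rho,\ |\operatorname{Im}u|\ge|u|^2+2\varepsilon\},$$
*the $G$-orbit meets $\{u:|u|\le2\rho,\ |\operatorname{Im}u|\ge\rho^2/4\}$.*

*Proof.* For $u=\alpha+iy$ put $V(u)=|u|^2+2\varepsilon$ and $h(u)=|y|/V(u)$. When $V=V(u)$ is small,
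$$\begin{aligned}
e^{-\alpha-\varepsilon}\,V(G(u))&=2\cosh(\alpha+\varepsilon)-2\cos y+2\varepsilon e^{-\alpha-\varepsilon}=V+O(V^2),\\
e^{-\alpha-\varepsilon}\operatorname{Im}G(u)&=\sin y=y\,(1+O(V)),\\
G(u)-u&=\varepsilon+u^2/2+O(V^{3/2}).
\end{aligned}$$
In the first line the terms $\pm2\alpha\varepsilon$ cancel. The third line gives $\operatorname{Re}(G(u)-u)=V/2-h^2V^2+O(V^{3/2})$.

So there is an absolute constant $C_1$ such that, for all small $\rho$, all $\varepsilon\le\rho^2$ and all non-real $u$ with $|u|\le\rho$,
$$|G(u)|\le2\rho,\qquad\Big|\log\frac{h(G(u))}{h(u)}\Big|\le C_1V(u),\tag{13}$$
$$h(u)\le2\quad\Longrightarrow\quad\operatorname{Re}(G(u)-u)\ge V(u)/4.\tag{14}$$
Fix such a $\rho<1$ with $12C_1\rho\le\log2$.

On $K_\varepsilon$ the map $G$ preserves the sign of the imaginary part. Its inverse branch $u\mapsto\operatorname{Log}(1+u)-\varepsilon$ maps $\mathbb H$ into a proper subdomain. It therefore contracts hyperbolic distances uniformly on the compact set $K_\varepsilon\cap\mathbb H$. So at most one point of each half-plane has its whole orbit in $K_\varepsilon$.

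Let $(u_j)$ be any other orbit starting in $K_\varepsilon$, and let $n$ be its first exit time. By (13), $|u_n|\le2\rho$ and $h(u_n)\ge1/2$. If $|u_n|>\rho$, we are done.

Otherwise $1/2\le h(u_n)<1$. Let $m>n$ be the first time at which $|u_m|>\rho$ or $h(u_m)>2$. It exists by (14), since $V\ge2\varepsilon$. Again by (14),
$$\sum_{j=n}^{m-1}V(u_j)\le4\operatorname{Re}(u_m-u_n)\le12\rho.$$
Now (13) gives $1/4\le h(u_m)<2$. Thus $\rho<|u_m|\le2\rho$ and $|\operatorname{Im}u_m|\ge\rho^2/4$. ∎

*Proof of Theorem A(2).* Let $Q=\{z:|z-1|<3\rho,\ |\operatorname{Im}z|>\rho^2/5\}$. Let $\mathcal U_m$ be the set of $\lambda\in\Lambda^{\mathbb N}$ for which
$$\operatorname{Area}\{z\in D(0,m):F_n(z)\notin Q\text{ for all }n\ge m\}<2^{-m}.$$
For fixed $z$, visiting the open set $Q$ at some time $n\ge m$ is an open condition on $\lambda$. By Fatou's lemma, $\mathcal U_m$ is open.

We show that $\mathcal U_m$ is dense. Prescribe $\lambda_1,\dots,\lambda_k$ with $k\ge m$. For almost every $z$, the point $F_k(z)$ satisfies the hypothesis of Lemma 7. The set $\Lambda$ contains $1/e$, and it contains $e^{\varepsilon-1}$ for arbitrarily small $\varepsilon>0$. For such an $\varepsilon$, append $N=\lfloor2/\varepsilon\rfloor$ copies of $1/e$ and then one copy of $e^{\varepsilon-1}$. Put $u(z)=F_{k+N+1}(z)-1$. If $\varepsilon$ is small enough, Lemma 7 shows that
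$$|u(z)|\le\rho\quad\text{and}\quad|\operatorname{Im}u(z)|>|u(z)|^2$$
for all $z\in D(0,m)$ outside a set of area less than $2^{-m-1}$.

Next choose $0<\varepsilon'\le\rho^2$ with $e^{\varepsilon'-1}\in\Lambda$, so small that $u(z)\in K_{\varepsilon'}$ for all $z\in D(0,m)$ outside a set of area less than $2^{-m}$. Let all remaining parameters equal $e^{\varepsilon'-1}$. The exceptional points of Lemma 8 have only countably many preimages under $u$. So the resulting sequence lies in $\mathcal U_m$.

The space $\Lambda^{\mathbb N}$ is completely metrizable, so $\bigcap_m\mathcal U_m$ is a dense $G_\delta$ set. For $\lambda$ in this set, the Borel–Cantelli lemma shows that almost every orbit visits $Q$ infinitely often. By Lemma 6(2), applied to $\overline Q$, almost every orbit is dense. ∎

## 6. Proof of Theorem C

If $p\le1$, then $S_n\to\infty$, so $J_\lambda=\mathbb C$ by (1) and Theorem B(1).

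For $p>1$ it suffices to find $k$ and a nonempty open set on which $(F_{k,n})_{n\ge k}$ is normal. Indeed, $F_k$ takes every non-real value, so the preimage of this set is a nonempty open subset of the Fatou set.

The case $p>2$ is due to Lech [Le]. For large $n$,
$$f_n\Big(1-\frac1{n-1}\Big)=1-\frac1n-\frac1{2n^2}+o(n^{-2})<1-\frac1n.$$
So for large $k$ the maps $F_{k,n}$, $n>k$, are bounded by 1 on $\{\operatorname{Re}z<1-1/k\}$.

For $1<p\le2$ we use a non-real approximate orbit.

**Lemma 9.** *Suppose that points $\xi_n\in\mathbb H$, defined for large $n$, satisfy*
$$\sum_n(\operatorname{Im}\xi_n)^2<\infty,\qquad\sum_n\frac{|f_n(\xi_{n-1})-\xi_n|}{\operatorname{Im}\xi_n}<\infty.$$
*Then $J_\lambda\ne\mathbb C$.*

*Proof.* Let $d_{\mathbb H}$ be the distance in the metric $|dz|/y$. The errors $e_n=d_{\mathbb H}(f_n(\xi_{n-1}),\xi_n)$ are defined for large $n$ and are summable.

On the hyperbolic disc of radius 1 about $\xi_{n-1}$ we have $0<y\le e\operatorname{Im}\xi_{n-1}$. For large $n$, the map $f_n$ sends this convex set into $\mathbb H$, with hyperbolic derivative
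$$y/\sin y\le L_n:=1+C(\operatorname{Im}\xi_{n-1})^2.$$
Choose $k$ large, with $\prod_{n>k}L_n\le2$ and $\sum_{n>k}e_n\le1/4$. If $d_{\mathbb H}(\zeta,\xi_k)<1/4$, induction gives
$$d_{\mathbb H}(F_{k,n}(\zeta),\xi_n)\le\Big(\prod_{j=k+1}^nL_j\Big)\Big(d_{\mathbb H}(\zeta,\xi_k)+\sum_{j=k+1}^ne_j\Big)<1.$$
So all $F_{k,n}$ map this disc into $\mathbb H$, and Montel's theorem applies. ∎

**The case $1<p<2$.** The point $1+u$ is fixed by $f_n$ exactly when
$$e\lambda_n=(1+u)e^{-u}=1-u^2/2+O(u^3).$$
Put $\sigma_n=\sqrt{2(e\lambda_n-1)}=\sqrt{2e}\,n^{-p/2}$. By the inverse function theorem, there is an analytic germ $U(\sigma)=i\sigma+O(\sigma^2)$ such that $q_n=1+U(\sigma_n)$ is fixed by $f_n$ for large $n$. Define
$$\xi_n=q_n-\frac p{2n}.$$
Since $p>1$, we have $\sigma_n^2/n=O(n^{-2})$. Hence $q_{n-1}-q_n=ip\sigma_n/(2n)+O(n^{-2})$, and
$$\xi_{n-1}-q_n=-\frac p{2n}(1-i\sigma_n)+O(n^{-2}).$$
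Using $f_n(z)=q_ne^{z-q_n}$, we obtain
$$f_n(\xi_{n-1})=q_n-\frac p{2n}\big(1+i\sigma_n+O(\sigma_n^2)\big)(1-i\sigma_n)+O(n^{-2})=\xi_n+O(n^{-2}).$$
Also $\operatorname{Im}\xi_n\sim\sigma_n$. The terms of the two series in Lemma 9 are therefore $O(n^{-p})$ and $O(n^{p/2-2})$. Both series converge.

**The case $p=2$.** Let $\alpha=-1+i\sqrt{2e-1}$, so that $\alpha+\alpha^2/2+e=0$. Put $\xi_n=1+\alpha/n$. Then
$$f_n(\xi_{n-1})=\Big(1+\frac e{n^2}\Big)e^{\alpha/(n-1)}=1+\frac\alpha n+\frac{\alpha+\alpha^2/2+e}{n^2}+O(n^{-3})=\xi_n+O(n^{-3}).$$
Both series in Lemma 9 have terms $O(n^{-2})$. This completes the proof. ∎

## References

[HY] J. Huang and X. Yao, *On the Julia sets of the non-autonomous iteration of exponential maps*, arXiv:2610.14794.

[Le] K. Lech, *Julia sets of random exponential maps*, arXiv:2005.09469.

[Ly] M. Yu. Lyubich, *Measurable dynamics of the exponential*, Siberian Math. J. 28 (1987), 780–793.

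[M] M. Misiurewicz, *On iterates of $e^z$*, Ergodic Theory Dynam. Systems 1 (1981), 103–106.

[R] M. Rees, *The exponential map is not recurrent*, Math. Z. 191 (1986), 593–598.

[UZ1] M. Urbański and A. Zdunik, *Geometry and ergodic theory of non-hyperbolic exponential maps*, Trans. Amer. Math. Soc. 359 (2007), 3973–3997.

[UZ2] M. Urbański and A. Zdunik, *Random non-hyperbolic exponential maps*, arXiv:1805.08050.
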